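\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bbm,enumitem,hyperref}
\usepackage[T1]{fontenc}

\newcommand{\cstar}{\ensuremath{\mathrm{C}^*}}
\newcommand{\CU}{\mathcal U}\newcommand{\CM}{\mathcal M}
\newcommand{\CD}{\mathcal D}\newcommand{\CZ}{\mathcal Z}
\newcommand{\IN}{\mathbb N}\newcommand{\IZ}{\mathbb Z}\newcommand{\IC}{\mathbb C}
\newcommand{\Fu}{\mathfrak u}\newcommand{\Fv}{\mathfrak v}
\newcommand{\Iu}{\mathbbm u}
\newcommand{\eins}{\mathbf 1}\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\id}{\operatorname{id}}\newcommand{\ad}{\operatorname{Ad}}
\newcommand{\dist}{\operatorname{dist}}\newcommand{\End}{\operatorname{End}}
\newcommand{\ue}{\approx_{\mathrm u}}
\newcommand{\asue}{\approxeq_{\mathrm u}}
\newcommand{\sasue}{\approxeq_{\mathrm{su}}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}
\numberwithin{equation}{section}

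\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theoreme}{Theorem}
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Approximate and asymptotic intertwining]{On approximate and asymptotic intertwining of \cstar-dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Elliott intertwining theorem for twisted actions of locally compact groups, in its approximate and its asymptotic form, without assuming that the morphisms are non-degenerate or extendible.
For equivariantly $\CZ$-stable actions, we show that the approximate hypothesis already gives the asymptotic conclusion.
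In general it does not: a type I \cstar-algebra can have an approximately inner endomorphism that is not even homotopic to an automorphism.
We also show that every strongly self-absorbing action is unitarily regular, which answers a question of Szab\'o and frees the asymptotic McDuff-type theorem from all regularity assumptions.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Isomorphism theorems for \cstar-algebras and their symmetries are usually proved in two stages.
One first classifies maps up to approximate or asymptotic unitary equivalence, and then uses an intertwining argument to turn a pair of maps into an isomorphism.
For twisted actions of a second-countable, locally compact group $G$, the second stage was supplied by Szab\'o, building on \cite{Elliott,Rordam}.

\begin{theoreme}[{\cite[Theorem C, Corollary 3.7, Theorem 4.5]{Sz21}}]
Let $\phi:A\to B$ and $\psi:B\to A$ be extendible cocycle morphisms between separable twisted $G$-\cstar-algebras.
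If both compositions are approximately inner, then there are mutually inverse cocycle conjugacies that are approximate unitary conjugates of $\phi$ and $\psi$.
If $\phi$ and $\psi$ are non-degenerate, the same holds for asymptotic unitary equivalence.
\end{theoreme}

Gir\'on Pacheco and Neagu \cite{GN} carried this theory over to actions of \cstar-tensor categories.
Their category contains non-extendible morphisms, but their version of the theorem still assumes extendibility.
The reason is that the classical proof pushes unitary multipliers through $\phi$ and $\psi$.
The difficulty is present even for trivial $G$: as explained in the first footnote of \cite{Sz21}, the proof of \cite[Corollary 2.3.4]{Rordam} requires either extendibility or unitaries from the minimal unitizations.
Our first result shows that neither restriction is needed.

Following the idea of \cite{GN}, we encode a cocycle morphism $(\phi,\Iu)$ by the linear maps $a\mapsto\phi(a)\Iu_g$.
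A \emph{morphism} is any family of linear maps with the same algebraic properties; see Definition \ref{def:morphism}.
These can always be composed, and the invertible ones are the usual cocycle conjugacies.
All unitary equivalences are implemented by multipliers.

\begin{theoremi}\label{thm:A}
Let $\phi:A\to B$ and $\psi:B\to A$ be arbitrary morphisms between separable twisted $G$-\cstar-algebras.
\begin{enumerate}
\item If $\psi\circ\phi$ and $\phi\circ\psi$ are approximately inner, then $\phi$ and $\psi$ are approximately unitarily equivalent to mutually inverse cocycle conjugacies.
\item If $\psi\circ\phi$ and $\phi\circ\psi$ are asymptotically inner, then $\phi$ and $\psi$ are asymptotically unitarily equivalent to mutually inverse cocycle conjugacies. The path of unitaries for $\phi$ can be chosen to start at the unit.
\end{enumerate}
\end{theoremi}

In contrast, extendibility cannot be removed from the intertwining theorem for general inductive systems \cite[Theorem 3.6]{Sz21}; see Example \ref{ex:phantom}.

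It is natural to hope for more, namely that the hypothesis of (i) already makes $\phi$ \emph{asymptotically} unitarily equivalent to a cocycle conjugacy.
We prove this for actions that absorb the trivial action on the Jiang--Su algebra $\CZ$ \cite{JiangSu}, with no assumption of nuclearity, simplicity or amenability.
(See \cite{Gardella} for large classes of actions where such absorption is automatic.)

\begin{theoremi}\label{thm:B}
In the situation of Theorem \ref{thm:A}\textup{(i)}, suppose that $B$ is equivariantly $\CZ$-stable.
Then $\phi$ is asymptotically unitarily equivalent to a cocycle conjugacy $\Phi$, via a path starting at the unit, and $\psi$ is approximately unitarily equivalent to $\Phi^{-1}$.
\end{theoremi}

The statement about $\psi$ cannot be improved, as one sees by taking $\phi=\id$ and letting $\psi$ be an approximately inner automorphism that is not asymptotically inner.
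The assumption on $B$ cannot be dropped either.

\begin{theoremi}\label{thm:C}
There exist a separable unital type I \cstar-algebra $A$ and an approximately inner unital endomorphism $\theta$ of $A$ such that the induced map on $\CU(A)/\CU_0(A)$ is not surjective.
In particular, $\theta$ is neither asymptotically unitarily equivalent nor homotopic to an automorphism.
\end{theoremi}

To our knowledge, Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are new even for trivial $G$.
We do not know whether an example as in Theorem \ref{thm:C} can be simple.

An important instance of the passage from approximate to asymptotic equivalence concerns the embedding $A\to A\otimes\CD$ for a strongly self-absorbing action $\gamma:G\curvearrowright\CD$.
It is known when $\gamma$ is equivariantly $\CZ$-stable \cite[Theorem 5.6]{Sz21}, or more generally \emph{unitarily regular} \cite{Sz17}.
The latter condition says roughly that commutators of almost invariant unitaries are null-homotopic through almost invariant unitaries.
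For trivial $G$, it follows from Winter's theorem that $\CD$ is $\CZ$-stable \cite{Winter}, but the equivariant analog of that theorem is false \cite{Sz18}.
Whether unitary regularity is automatic was left open in \cite{Sz18,Sz17}, and in the recent work \cite{Kamikawa} it is deduced from an additional $K_1$-injectivity hypothesis.

\begin{theoremi}\label{thm:D}
Every strongly self-absorbing action $\gamma:G\curvearrowright\CD$ is unitarily regular.
Moreover, if a twisted action $(\alpha,\Fu)$ on a separable \cstar-algebra $A$ is cocycle conjugate to $(\alpha\otimes\gamma,\Fu\otimes\eins)$, then $\id_A\otimes\eins_\CD$ is asymptotically unitarily equivalent to a cocycle conjugacy, via a path starting at the unit.
\end{theoremi}

By \cite{Sz18}, unitary regularity of $\gamma$ is equivalent to the class of separable $\gamma$-absorbing $G$-\cstar-algebras being closed under equivariant extensions.
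This permanence property therefore holds for every $\gamma$.

The first section sets up the category, and the second proves Theorem \ref{thm:A}.
In the third section we show that the obstruction to the asymptotic conclusion lies in commutators of almost central unitaries.
The fourth section proves Theorem \ref{thm:D} by showing that a certain homotopy class has order dividing both $2$ and $3$.
The fifth section deduces Theorem \ref{thm:B}, and the sixth contains the counterexamples.

\section{Morphisms between twisted actions}

\subsection{Preliminaries}

Throughout, $G$ is a second-countable, locally compact group, and all twisted $G$-\cstar-algebras are separable.
We use the conventions of \cite[Section 1]{Sz21}, so that a twisted action $(\alpha,\Fu)$ satisfies $\alpha_g\circ\alpha_h=\ad(\Fu_{g,h})\circ\alpha_{gh}$ and $\Fu_{g,1}=\Fu_{1,g}=\eins$.
We often abbreviate $(A,\alpha,\Fu)$ and $(B,\beta,\Fv)$ to $A$ and $B$.
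We write $x=_\eps y$ for $\|x-y\|\le\eps$, and $\CU_0(A)$ for the path component of the unit in $\CU(A)$.
Tensor products are minimal.

A $*$-homomorphism $\phi:A\to B$ is \emph{extendible} if it sends an approximate unit to a net converging strictly to a projection $p\in\CM(B)$.
In that case one sets $\phi^+(v)=\phi(v)+\eins-p$ for $v\in\CU(\CM(A))$.
A \emph{cocycle morphism} $(\phi,\Iu):A\to B$ consists of such a map and a strictly continuous map $\Iu:G\to\CU(\CM(B))$ with
\begin{equation}\label{eq:cocycle}
\ad(\Iu_g)\circ\beta_g\circ\phi=\phi\circ\alpha_g,\qquad
\phi^+(\Fu_{g,h})=\Iu_g\beta_g(\Iu_h)\Fv_{g,h}\Iu_{gh}^*.
\end{equation}
It is a \emph{cocycle conjugacy} if $\phi$ is bijective.

\begin{defi}[cf.\ \cite{GN}]\label{def:morphism}
A \emph{morphism} $\phi:(A,\alpha,\Fu)\to(B,\beta,\Fv)$ is a family of linear maps $\phi_g:A\to B$, $g\in G$, such that $\phi_1$ is a $*$-homomorphism, $g\mapsto\phi_g(a)$ is continuous for every $a\in A$, and
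\begin{align}
\phi_g(a)\phi_g(b)^*&=\phi_1(ab^*),\label{eq:m1}\\
\phi_{gh}\big(a\alpha_g(b)\Fu_{g,h}\big)&=\phi_g(a)\beta_g(\phi_h(b))\Fv_{g,h}\label{eq:m2}
\end{align}
for all $a,b\in A$ and $g,h\in G$.
Composition is defined by $(\psi\phi)_g=\psi_g\circ\phi_g$.
\end{defi}

\begin{example}
A cocycle morphism $(\phi,\Iu)$ defines a morphism via $\phi_g(a)=\phi(a)\Iu_g$, and this is compatible with the composition in \cite[Proposition 1.15]{Sz21}.
For genuine actions, the same formula gives a morphism for any $*$-homomorphism $\phi$ and any $\beta$-cocycle $\Iu$ satisfying the first equation in \eqref{eq:cocycle}.
A unitary $v\in\CU(\CM(A))$ defines the inner cocycle conjugacy $\ad(v)$, with $\ad(v)_g(a)=va\alpha_g(v)^*$.
\end{example}

\begin{nota}
Let $X_A$ be the separable Banach space $\mathcal C_0(G,A)$.
The functions $f\otimes a:g\mapsto f(g)a$, for $f\in\mathcal C_c(G)$ and $a\in A$, span a dense subspace.
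We identify a morphism $\phi$ with the linear contraction $X_A\to X_B$ given by $(\phi x)(g)=\phi_g(x(g))$.
Convergence of morphisms means pointwise convergence on $X_A$.
Equivalently, the maps $g\mapsto\phi_g(a)$ converge uniformly on compact sets for each $a\in A$.
We write $v\cdot x=\ad(v)x$.
\end{nota}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item A pointwise limit of morphisms is a morphism.
\item The group $\CU(\CM(A))$ acts on $X_A$ by isometries, and $v\mapsto v\cdot x$ is continuous from the strict topology to the norm topology.
\item A non-degenerate cocycle morphism satisfies $\phi(v\cdot x)=\phi_1(v)\cdot\phi x$.
\item A morphism that is bijective as a map $X_A\to X_B$ is a cocycle conjugacy.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is immediate from the definition, and (iii) follows from \eqref{eq:cocycle}.
For (ii), we have
\[
\|v\cdot x-w\cdot x\|\le\sup_g\|(v-w)x(g)\|+\sup_g\|\alpha_g^{-1}(x(g))(v-w)^*\|,
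\]
and the functions $x$ and $g\mapsto\alpha_g^{-1}(x(g))$ have relatively compact range.

In (iv), evaluation at $1\in G$ shows that $\phi_1$ is surjective, and \eqref{eq:m1} shows that it is injective.
By \eqref{eq:m1} and \eqref{eq:m2}, the map $T_g=\phi_g\circ\phi_1^{-1}$ is a left $B$-module map with $T_g(b)T_g(c)^*=bc^*$.
Its range is a closed left ideal.
By \eqref{eq:m2} for $h=1$, the range is also a right ideal.
Since it contains all products $bc^*$, it equals $B$.
Thus $T_g(b)=b\Iu_g$ for a unique $\Iu_g\in\CU(\CM(B))$.
Now \eqref{eq:m2} for $h=1$ gives the first equation in \eqref{eq:cocycle}, and then \eqref{eq:m2} in general gives the second.
The map $g\mapsto b\Iu_g$ is continuous by definition, and hence so is $g\mapsto\Iu_gb=(\phi_1\alpha_g\phi_1^{-1}\beta_g^{-1})(b)\Iu_g$.
\end{proof}

\subsection{Approximate and asymptotic unitary equivalence}

\begin{defi}
Let $\phi,\psi:A\to B$ be morphisms.
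They are \emph{approximately unitarily equivalent}, written $\phi\ue\psi$, if $\ad(v_n)\phi\to\psi$ for a sequence $v_n\in\CU(\CM(B))$.
They are \emph{asymptotically unitarily equivalent}, written $\phi\asue\psi$, if $\ad(v_t)\phi\to\psi$ for a strictly continuous path $v:[0,\infty)\to\CU(\CM(B))$.
If one can choose $v_0=\eins$, we write $\phi\sasue\psi$.
An endomorphism is approximately or asymptotically inner if it is equivalent to the identity in the respective sense.
\end{defi}

\begin{rem}
By Lemma \ref{lem:basic}, these are equivalence relations.
They are preserved by precomposition with any morphism, and by postcomposition with a non-degenerate cocycle morphism.
Testing on elementary tensors shows that they are also preserved by tensor products of non-degenerate cocycle morphisms.
We will use these facts freely.
\end{rem}

\begin{rem}
The topology on cocycle morphisms in \cite[Definition 2.5]{Sz21} asks for point-norm convergence of the $*$-homomorphisms, and for convergence of $b\Iu_g$, uniformly on compact sets, for every $b\in B$.
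This implies convergence in our sense.
The converse holds when the limit $(\psi,\mathbbm v)$ is non-degenerate, because it then suffices to consider $b=\psi(a)$, and
\[
\|\psi(a)(\Iu_g-\mathbbm v_g)\|\le\|\psi(a)-\phi(a)\|+\|\phi_g(a)-\psi_g(a)\|.
\]
So our hypotheses are implied by those of \cite{Sz21}, and the cocycle conjugacies that we construct are approximate or asymptotic unitary conjugates of the given cocycle morphisms in the sense of that paper.
\end{rem}

\section{Two-sided intertwining}

The next lemma identifies the stationary inductive limit of an approximately inner endomorphism with the original algebra.
Stationary limits were used for a similar purpose in the proof of \cite[Theorem 4.5]{Sz21}, where the idea is attributed to Kirchberg.
The new point is that no unitary ever has to pass through $\theta$.

\begin{lemma}\label{lem:stationary}
Let $\theta:A\to A$ be an approximately inner morphism.
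There exist unitaries $w_n\in\CU(\CM(A))$ such that the limits
\[
\Xi_n=\lim_{m\to\infty}\ad(w_m)\theta^{m-n},\qquad n\ge0,
\]
exist and are isometric morphisms with the following properties:
\begin{enumerate}
\item $\Xi_{n+1}\theta=\Xi_n$;
\item the increasing union $\bigcup_n\Xi_n(X_A)$ is dense in $X_A$;
\item $\Xi_n\ue\id$.
\end{enumerate}
If $\theta$ is asymptotically inner, one can arrange that $\Xi_n\asue\id$ for all $n$ and $\Xi_0\sasue\id$.
\end{lemma}
\begin{proof}
Let $T=\IN$ in the approximate case and $T=[0,\infty)$ in the asymptotic case.
Choose $(u_t)_{t\in T}$ with $u_t\cdot\theta x\to x$ for all $x\in X_A$.
In particular, $\theta$ is isometric.
Let $(x_j)_{j\ge0}$ be dense in $X_A$.

Start with $w_0=\eins$, $F_{-1}=\emptyset$ and $t_{-1}=0$.
Given $w_n$, $F_{n-1}$ and $t_{n-1}$, put
\[
F_n=\theta(F_{n-1})\cup\{\theta^ix_j\mid i,j\le n\}\cup\{w_n^*\cdot x_j\mid j\le n\}.
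\]
Choose $t_n\in T$ with $t_n\ge t_{n-1}+1$ and
\begin{equation}\label{eq:tn}
u_t\cdot\theta x=_{2^{-n}}x\quad\text{for all }x\in F_n\text{ and }t\ge t_n,
\end{equation}
and set $w_{n+1}=w_nu_{t_n}$.
Whenever $m\geq n$ and $\theta^{m-n}x\in F_m$, we obtain
\[
w_{m+1}\cdot\theta^{m+1-n}x=_{2^{-m}}w_m\cdot\theta^{m-n}x.
\]
This applies to $x=x_j$ for all $m\ge\max\{j,n\}$.
Hence $\Xi_n$ exists and is an isometric morphism, and (i) is clear.
The estimate also applies to every $x\in F_n$ for all $m\ge n$, so that $\Xi_n(w_n^*\cdot x_j)=_{2^{1-n}}x_j$ for $j\le n$.
This proves (ii).

For the remaining claims, fix $n$ and define
\[
z_t=w_m(u_t^*)^{m-n}\quad\text{for }m>n\text{ and }t\in T\cap[t_{m-1},t_m].
\]
The two formulas for $z_{t_m}$ agree, since $w_{m+1}=w_mu_{t_m}$.
So in the asymptotic case, $z$ is a strictly continuous path on $[t_n,\infty)$ starting at $w_n$.
For $j<m$ and $t\in T\cap[t_{m-1},t_m]$, a telescoping sum and \eqref{eq:tn} give
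\[
\|z_t\cdot x_j-w_m\cdot\theta^{m-n}x_j\|
\le\sum_{i=0}^{m-n-1}\|u_t^*\cdot\theta^ix_j-\theta^{i+1}x_j\|\le m2^{1-m}.
\]
Therefore $\ad(z_t)\to\Xi_n$.
As $w_0=\eins$, this finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Both compositions are isometric, and hence so are the contractions $\phi$ and $\psi$.
Apply Lemma \ref{lem:stationary} to $\psi\phi$ to obtain $w_n$ and $\Xi_n$.
Apply it to $\phi\psi$ to obtain isometric morphisms $\Theta_n:B\to B$.
Consider the isometric morphisms
\[
\Phi_n=\Theta_n\,\phi\,\ad(w_n^*):A\to B.
\]
For $m\le n$ we have $\Theta_n\phi(\psi\phi)^{n-m}=\Theta_n(\phi\psi)^{n-m}\phi=\Theta_m\phi$.
Thus for $x\in X_A$,
\[
\|\Phi_n\Xi_mx-\Theta_m\phi x\|=\|\Xi_mx-w_n\cdot(\psi\phi)^{n-m}x\|\xrightarrow{n\to\infty}0.
\]
By Lemma \ref{lem:stationary}(ii), the sequence $\Phi_n$ converges to an isometric morphism $\Phi$.
It satisfies
\[
\Phi\Xi_m=\Theta_m\phi\quad\text{and}\quad\Phi\Xi_{m+1}\psi=\Theta_{m+1}\phi\psi=\Theta_m
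\]
for all $m$.
The second equation shows that $\Phi$ has dense range, so $\Phi$ is a cocycle conjugacy by Lemma \ref{lem:basic}(iv).
Finally,
\[
\Phi\ue\Phi\Xi_0=\Theta_0\phi\ue\phi
\quad\text{and}\quad
\Phi^{-1}\ue\Phi^{-1}\Theta_0=\Xi_1\psi\ue\psi.
\]
In the asymptotic case, the first chain holds with $\sasue$ and the second with $\asue$.
\end{proof}

\begin{rem}
This argument uses very little about \cstar-algebras.
It works in any category of separable complete metric spaces and contractive maps in which pointwise limits of morphisms are morphisms, surjective isometric morphisms are invertible, and each object has a group of inner automorphisms that is respected by isomorphisms.
Unlike in \cite{Elliott}, inner automorphisms need not be compatible with non-invertible morphisms.
In particular, it also removes extendibility from the corresponding theorem in \cite{GN}; there one takes for $X_A$ the $c_0$-sum of the countably many separable bimodules attached to the simple objects.
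\end{rem}

\section{One-sided intertwining}

We need a version of \cite[Proposition 4.3]{Sz21} for arbitrary morphisms; see also \cite[Proposition 2.3.5]{Rordam} and \cite{GN}.
The argument is the standard one.

\begin{prop}\label{prop:criterion}
For an isometric morphism $\phi:A\to B$, the following are equivalent:
\begin{enumerate}
\item $\phi\asue\Phi$ for some cocycle conjugacy $\Phi$;
\item for all finite sets $F\subset X_A$ and $E\subset X_B$ and all $\eps>0$, there is a strictly continuous path $z:[0,1]\to\CU(\CM(B))$ with $z_0=\eins$ such that
\[
z_t\cdot\phi x=_\eps\phi x\quad\text{and}\quad\dist(z_1^*\cdot y,\phi(X_A))\le\eps
\]
for all $x\in F$, $y\in E$ and $t\in[0,1]$;
\item $\phi\sasue\Phi$ for some cocycle conjugacy $\Phi$.
\end{enumerate}
In \textup{(ii)}, it suffices to choose $F$ and $E$ from given sets with dense linear span.
\end{prop}
\begin{proof}
The last sentence and (iii)$\Rightarrow$(i) are clear.

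(i)$\Rightarrow$(ii):
Suppose that $\ad(v_t)\phi\to\Phi$.
Choose $s$ with $v_t\cdot\phi x=_{\eps/2}\Phi x$ for $x\in F$ and $t\ge s$.
Then choose $r\ge s$ with $v_r\cdot\phi x=_\eps\Phi x$ for $x\in\Phi^{-1}(v_s\cdot E)$.
The path $z_t=v_s^*v_{s+t(r-s)}$ has the required properties.

(ii)$\Rightarrow$(iii):
Let $(x_j)_{j\geq 0}$ and $(y_j)_{j\geq 0}$ be dense in $X_A$ and $X_B$.
Put $v_0=\eins$ and $F_0=\{x_0\}$.
Given $v_n$ and $F_n$, apply (ii) to $F_n$, $\{v_n^*\cdot y_j\mid j\le n\}$ and $2^{-n}$ to obtain a path $z$.
Set $v_{n+t}=v_nz_t$ for $t\in[0,1]$.
For $j\le n$, choose $x_{n,j}\in X_A$ with $v_{n+1}\cdot\phi x_{n,j}=_{2^{1-n}}y_j$.
Let $F_{n+1}$ consist of $F_n$, $x_{n+1}$ and these elements.

For $x\in F_n$ and $t\ge n$, we have $v_t\cdot\phi x=_{2^{1-n}}v_n\cdot\phi x$.
So $\ad(v_t)\phi$ converges to an isometric morphism $\Phi$, and $\|\Phi x_{n,j}-y_j\|\le3\cdot2^{-n}$.
Hence $\Phi$ is surjective, and Lemma \ref{lem:basic}(iv) applies.
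\end{proof}

Under the approximate hypothesis, a candidate for $z_1^*$ can always be found among commutators.
What remains is to connect it to the unit.

\begin{lemma}\label{lem:commutator}
Let $\phi:A\to B$ be a morphism that is approximately unitarily equivalent to a cocycle conjugacy $\Phi$.
For all finite sets $F\subset X_A$ and $E\subset X_B$ and all $\delta>0$, there are $a,b\in\CU(\CM(B))$ such that
\[
a\cdot\phi x=_\delta\phi x,\qquad b\cdot\phi x=_\delta\phi x,\qquad
\dist\big((aba^*b^*)\cdot y,\phi(X_A)\big)\le\delta
\]
for all $x\in F$ and $y\in E$.
\end{lemma}
\begin{proof}
Put $\rho=\phi\Phi^{-1}$ and $\eta=\delta/3$.
There are unitaries $r_l\in\CU(\CM(B))$ with $\ad(r_l)\to\rho$.
Choose successively $n\le m\le k$ such that $r_l\cdot y=_\eta\rho y$ holds
\begin{itemize}
\item for $y\in\Phi(F)$ and $l\ge n$;
\item for $y\in r_n^*\cdot E$ and $l\ge m$;
\item for $y\in r_m^*\cdot E$ and $l=k$.
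\end{itemize}
Set $a=r_kr_m^*$ and $b=r_nr_k^*$.
By the first condition, each of these moves the elements of $\phi(F)$ by at most $2\eta$.
By the second, $r_k^*r_m$ moves the elements of $r_n^*\cdot E$ by at most $2\eta$.
Since $aba^*b^*=r_kr_m^*r_n(r_k^*r_m)r_n^*$, we obtain for $y\in E$ that
\[
(aba^*b^*)\cdot y=_{2\eta}(r_kr_m^*)\cdot y=_\eta\rho(r_m^*\cdot y)\in\phi(X_A).\qedhere
\]
\end{proof}

\section{Strong self-absorption}

\subsection{Null-homotopies for commutators}

\begin{lemma}\label{lem:transfer}
Let $p\ge2$, and let $u,w$ be unitaries in a unital \cstar-algebra $C$ such that $uw^p=w^pu$.
Then $(uwu^*w^*)^p\in\CU_0(C)$.
\end{lemma}
\begin{proof}
We may assume that $C$ is the universal \cstar-algebra for this relation.
Let $B$ be the universal \cstar-algebra generated by unitaries $u_0$ and $s$ with $s^p=\eins$.
Let $\sigma$ be its automorphism given by $\sigma(u_0)=u_0$ and $\sigma(s)=e^{2\pi i/p}s$, and consider the mapping torus
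\[
M=\{f\in\mathcal C([0,1],B)\mid f(1)=\sigma(f(0))\}.
\]
Define $\pi:C\to M$ by $\pi(u)(t)=u_0$ and $\pi(w)(t)=e^{2\pi it/p}s$.
The range of $\pi$ contains all scalar functions in $M$, because $\pi(w^p)(t)=e^{2\pi it}$.
It also surjects onto $B$ at each $t$.
So $\pi$ is surjective by a partition of unity argument.
An irreducible representation of $C$ sends the central element $w^p$ to a scalar $e^{2\pi it}$, and thus factors through $\operatorname{ev}_t\circ\,\pi$.
Hence $\pi$ is an isomorphism.

The element $\pi(uwu^*w^*)$ is the constant function with value $x=u_0su_0^*s^*$.
We have $\sigma(x)=x$, and $x\in\CU_0(B)$ since $s$ has finite spectrum.
Let $\widetilde{\CU}$ be the group of paths in $\CU(B)$ starting at $\eins$, modulo homotopy with fixed endpoints, under pointwise multiplication.
The classes of loops are central in $\widetilde{\CU}$.
Indeed, one can reparametrize a loop and a path so that at each time one of them equals $\eins$.

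Choose $\xi\in\widetilde{\CU}$ ending at $x$.
All $\sigma^j(\xi)$ end at $x$, so they differ from $\xi$ by central elements and commute with one another.
As $\sigma^p=\id$, the product $\xi\sigma(\xi)\cdots\sigma^{p-1}(\xi)$ is therefore fixed by $\sigma$.
It ends at $x^p$.
This means that there is a continuous map $H:[0,1]^2\to\CU(B)$ with
\[
H(t,0)=\eins,\qquad H(t,1)=x^p,\qquad H(1,r)=\sigma(H(0,r)).
\]
Then $r\mapsto H(\,\cdot\,,r)$ connects $\eins$ to $x^p$ in $\CU(M)$.
\end{proof}

\begin{cor}\label{cor:23}
Let $u,u',v,w_2,w_3$ be unitaries in a unital \cstar-algebra $C$.
Suppose that $u'$ commutes with $v$, and that $w_puw_p^*=u'$ and $uw_p^p=w_p^pu$ for $p=2,3$.
Then $uvu^*v^*\in\CU_0(C)$.
\end{cor}
\begin{proof}
By Lemma \ref{lem:transfer}, the order of $uu'^*$ in $\CU(C)/\CU_0(C)$ divides both $2$ and $3$.
So $u$ is homotopic to $u'$, and $uvu^*v^*$ is homotopic to $u'vu'^*v^*=\eins$.
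\end{proof}

\subsection{Unitary regularity}

Let $\gamma:G\curvearrowright\CD$ be an action on a separable unital \cstar-algebra, and let $\iota_1,\iota_2:\CD\to\CD\otimes\CD$ be the two equivariant factor embeddings.
As in \cite[Definition 5.3]{Sz21}, we call $\gamma$ \emph{strongly self-absorbing} if $\iota_1$ is approximately unitarily equivalent to a cocycle conjugacy.
(The term used in \cite{Sz17,Sz18} is ``semi-strongly self-absorbing''.)
In this case $\iota_1\ue\iota_2$ by \cite[Proposition 5.5]{Sz21}.

For a compact set $K\subseteq G$, write $|x|_K=\sup_{g\in K}\|\gamma_g(x)-x\|$, and likewise in tensor powers of $\CD$.

\begin{defi}[{\cite[Definition 2.17]{Sz18}}]
The action $\gamma$ is \emph{unitarily regular} if for every compact set $K\subseteq G$ and $\eps>0$, there is $\delta>0$ with the following property.
Whenever $u,v\in\CU(\CD)$ satisfy $|u|_K,|v|_K\le\delta$, there is a path of unitaries $h_t$ from $\eins$ to $uvu^*v^*$ with $|h_t|_K\le\eps$ for all $t$.
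\end{defi}

The following facts are standard; cf.\ \cite{TomsWinter} for trivial $G$.

\begin{lemma}\label{lem:ssa}
Let $\gamma:G\curvearrowright\CD$ be strongly self-absorbing.
\begin{enumerate}
\item The action $\gamma^{\otimes3}$ is strongly self-absorbing.
\item There are cocycle conjugacies $\Psi_n:\CD^{\otimes3}\to\CD$ with $\Psi_n(x\otimes\eins\otimes\eins)\to x$ for all $x\in X_\CD$.
\item Every permutation of the tensor factors of $\CD^{\otimes3}$ is a point-norm limit of automorphisms $\ad(w_n)$, where $|w_n|_K\to0$ for all compact sets $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\kappa\ue\iota_1$ be a cocycle conjugacy.
Part (i) follows from $\iota_1^{\otimes3}\ue\kappa^{\otimes3}$ by reordering the factors.
For (ii), note that $(\iota_1\otimes\id)\iota_1\ue(\kappa\otimes\id)\kappa$.
If unitaries $r_n$ implement this, take $\Psi_n=((\kappa\otimes\id)\kappa)^{-1}\ad(r_n)$.

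For any equivariant automorphism $\rho$ of $\CD$, we have
\[
\kappa\rho\ue\iota_1\rho=(\rho\otimes\id)\iota_1\ue(\rho\otimes\id)\iota_2=\iota_2\ue\kappa,
\]
and so $\rho\ue\id$.
By (i), the same holds for $\CD^{\otimes3}$, which gives (iii).
\end{proof}

\begin{theorem}\label{thm:regular}
Every strongly self-absorbing action is unitarily regular.
\end{theorem}
\begin{proof}
Suppose that the condition fails for $K$ and $\eps$.
Choose unitaries $u_n,v_n\in\CD$ with $|u_n|_K,|v_n|_K\le1/n$ whose commutator admits no path as required.
Consider the unital \cstar-algebras
\[
P=\{(x_n)_n\in\ell^\infty(\IN,\CD)\mid|x_n|_K\to0\},\qquad Q=P/c_0(\IN,\CD),
\]
and let $u,v\in Q$ be the classes of $(u_n)_n$ and $(v_n)_n$.

Let $\sigma_2$ exchange the first two factors of $\CD^{\otimes3}$, and let $\sigma_3$ be the cyclic permutation taking the first factor to the second.
By Lemma \ref{lem:ssa}(iii), there are unitaries $w_{p,n}\in\CD^{\otimes3}$, for $p=2,3$, with $|w_{p,n}|_K\le1/n$ and
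\[
w_{p,n}xw_{p,n}^*=_{1/n}\sigma_p(x)\quad\text{for }x\in\{u_n\otimes\eins\otimes\eins,\ \eins\otimes u_n\otimes\eins,\ \eins\otimes\eins\otimes u_n\}.
\]
By Lemma \ref{lem:ssa}(ii), there are cocycle conjugacies $(\Psi_n,\Iu^{(n)}):\CD^{\otimes3}\to\CD$ with
\[
\Psi_n(d\otimes\eins\otimes\eins)=_{1/n}d\quad\text{for }d\in\{u_n,v_n\},
\qquad\Iu^{(n)}_g=_{1/n}\eins\quad\text{for }g\in K.
\]
Then \eqref{eq:cocycle} gives $|\Psi_n(x)|_K\le|x|_K+2\|x\|/n$.
So the sequences $(\Psi_n(\eins\otimes u_n\otimes\eins))_n$ and $(\Psi_n(w_{p,n}))_n$ define unitaries $u'$ and $w_p$ in $Q$.
These satisfy the assumptions of Corollary \ref{cor:23}, and hence $uvu^*v^*\in\CU_0(Q)$.

Lift this element to $y'\in\CU_0(P)$, and put $y=(u_nv_nu_n^*v_n^*)_n$.
After replacing the first few entries of both sequences by $\eins$, we still have $y'\in\CU_0(P)$, and also $\|y-y'\|<2$.
So there is a path $(h_{t,n})_n$ in $\CU(P)$ from $\eins$ to $y$.
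Its range is compact, which implies $\sup_t|h_{t,n}|_K\to0$.
For large $n$, this contradicts the choice of $u_n$ and $v_n$.
\end{proof}

\subsection{The McDuff-type theorem}

Given Theorem \ref{thm:regular}, the second part of Theorem \ref{thm:D} is essentially contained in \cite{Sz17}.
We include a proof in the present language.

\begin{proof}[Proof of Theorem \ref{thm:D}]
We first verify condition (ii) of Proposition \ref{prop:criterion} for $\iota_1:\CD\to\CD\otimes\CD$.
Let $F$ and $E$ be finite sets of elements of the form $f\otimes d$ and $f\otimes d\otimes d'$, respectively.
Here $f,d,d'$ are contractions, and all the functions $f$ are supported in a compact set $K$.
Let $\eta>0$.

By Lemma \ref{lem:ssa}(ii), there is a cocycle conjugacy $\Psi:\CD^{\otimes3}\to\CD$ with $\Psi(f\otimes d\otimes\eins\otimes\eins)=_\eta f\otimes d$ for all pairs $(f,d)$ occurring in $F$ or $E$.
Put $\Lambda=\Psi\otimes\id:\CD^{\otimes4}\to\CD\otimes\CD$.

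Every $3$-cycle is a commutator of two transpositions.
By Lemma \ref{lem:ssa}(iii), it is thus approximately implemented on $\CD^{\otimes3}$ by commutators of almost invariant unitaries.
Theorem \ref{thm:regular}, applied to $\gamma^{\otimes3}$, yields a path $h:[0,1]\to\CU(\CD^{\otimes3})$ with
\[
h_0=\eins,\qquad|h_t|_K\le\eta,\qquad h_1(\eins\otimes\eins\otimes d')h_1^*=_\eta\eins\otimes d'\otimes\eins
\]
for all $d'$ occurring in $E$.
Let $z_t\in\CU(\CD\otimes\CD)$ be the image of $\eins\otimes h_t^*$ under the isomorphism underlying $\Lambda$.

For $f\otimes d\in F$, we have $\iota_1(f\otimes d)=_\eta\Lambda(f\otimes d\otimes\eins\otimes\eins\otimes\eins)$.
So $z_t$ moves $\iota_1(f\otimes d)$ by at most $3\eta$.
For $f\otimes d\otimes d'\in E$, we have
\begin{align*}
z_1^*\cdot(f\otimes d\otimes d')&=_\eta\Lambda\big((\eins\otimes h_1)\cdot(f\otimes d\otimes\eins\otimes\eins\otimes d')\big)\\
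&=_{2\eta}\Lambda(f\otimes d\otimes\eins\otimes d'\otimes\eins)=\iota_1\Psi(f\otimes d\otimes\eins\otimes d').
\end{align*}
Hence $\iota_1\sasue\Phi$ for a cocycle conjugacy $\Phi$.

Now let $\kappa:A\to A\otimes\CD$ be any cocycle conjugacy.
Then
\[
\id_A\otimes\eins_\CD=(\kappa\otimes\id_\CD)^{-1}(\id_A\otimes\iota_1)\kappa
\sasue(\kappa\otimes\id_\CD)^{-1}(\id_A\otimes\Phi)\kappa,
\]
and the right-hand side is a cocycle conjugacy.
\end{proof}

\section{From approximate to asymptotic equivalence}

A twisted action $(\beta,\Fv):G\curvearrowright B$ is \emph{equivariantly $\CZ$-stable} if it is cocycle conjugate to $(\beta\otimes\id_\CZ,\Fv\otimes\eins)$.
Write $\iota=\id_B\otimes\eins_\CZ$.
We use the following result of Jiang \cite[Corollary 2.6]{Jiang}: if a unitary $u$ in a unital \cstar-algebra $C$ has trivial $K_1$-class, then $u\otimes\eins\in\CU_0(C\otimes\CZ)$.

\begin{lemma}\label{lem:jiang}
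For every $\eps>0$ there is $\delta>0$ with the following property.
Let $B$ be a twisted $G$-\cstar-algebra and $a,b\in\CU(\CM(B))$.
Then there is a norm-continuous path $k:[0,1]\to\CU(\CM(B\otimes\CZ))$ from $\eins$ to $aba^*b^*\otimes\eins$ such that, for all $y\in X_B$ with $\|y\|\le1$,
\[
a\cdot y=_\delta y\ \text{ and }\ b\cdot y=_\delta y\quad\Longrightarrow\quad k_t\cdot\iota y=_\eps\iota y\ \text{ for all }t.
\]
\end{lemma}
\begin{proof}
Let $s_1,s_2$ generate the free group $\mathbb F_2$.
Fix a path $h$ in $\CU(\cstar(\mathbb F_2)\otimes\CZ)$ from $\eins$ to $s_1s_2s_1^*s_2^*\otimes\eins$.
By compactness, there is $L>0$ such that every $h_t$ is within $\eps/4$ of a finite sum $\sum_iw_i\otimes d_i$, where $w_i\in\mathbb F_2$ has word length $\ell_i$ and $\sum_i\ell_i\|d_i\|\le L$.
Put $\delta=\eps/(2L)$.
Given $a$ and $b$, define $\pi:\cstar(\mathbb F_2)\to\CM(B)$ by $\pi(s_1)=a$ and $\pi(s_2)=b$, and set $k_t=(\pi\otimes\id)(h_t)$.

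For $y$ as in the statement, consider the seminorm
\[
N(v)=\sup_{g\in G}\big\|v\,(\iota y)(g)-(\iota y)(g)\,(\beta_g\otimes\id)(v)\big\|
\]
on $\CM(B\otimes\CZ)$.
It satisfies $N(v)\le2\|v\|$, and $N(v)=\|v\cdot\iota y-\iota y\|$ when $v$ is unitary.
Moreover,
\[
N(\pi(w_i)\otimes d_i)\le\|d_i\|\,\|\pi(w_i)\cdot y-y\|\le\|d_i\|\,\ell_i\,\delta.
\]
Thus $N(k_t)\le\eps/2+L\delta=\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Theorem \ref{thm:A}, there is a cocycle conjugacy $\Phi_0$ with $\phi\ue\Phi_0$ and $\psi\ue\Phi_0^{-1}$.
The trivial action on $\CZ$ is strongly self-absorbing \cite{JiangSu,TomsWinter}.
So Theorem \ref{thm:D} gives a cocycle conjugacy $\kappa:B\to B\otimes\CZ$ with $\iota\sasue\kappa$.

We verify condition (ii) of Proposition \ref{prop:criterion} for $\iota\phi$.
Let $F\subset X_A$ and $E\subset X_{B\otimes\CZ}$ be finite subsets of the unit balls, and let $\eps>0$.
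Apply that proposition to $\iota$.
We obtain a path $z'$ starting at $\eins$ that moves the elements of $\iota\phi(F)$ by at most $\eps$, and a finite set $E'\subset X_B$ such that every element of $z_1'^*\cdot E$ is within $2\eps$ of $\iota(E')$.

Choose $\delta\le\eps$ as in Lemma \ref{lem:jiang}.
Apply Lemma \ref{lem:commutator} to $\phi$, $F$, $E'$ and $\delta$ to obtain $a$ and $b$, and let $k$ be the associated path.
Then $z_t=z_t'k_t^*$ starts at $\eins$ and moves the elements of $\iota\phi(F)$ by at most $2\eps$.
For $y\in E$ and a suitable $y'\in E'$, we have
\[
z_1^*\cdot y=_{2\eps}k_1\cdot\iota y'=\iota\big((aba^*b^*)\cdot y'\big),
\]
and the right-hand side has distance at most $\eps$ from $\iota\phi(X_A)$.

We conclude that $\iota\phi\sasue\Phi'$ for a cocycle conjugacy $\Phi'$.
As $\kappa\phi\sasue\iota\phi$, it follows that $\phi\sasue\Phi:=\kappa^{-1}\Phi'$.
Finally, $\Phi\ue\Phi_0$ implies $\Phi^{-1}\ue\Phi_0^{-1}\ue\psi$.
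\end{proof}

\section{Counterexamples}

In this section all actions are trivial.

\subsection{The asymptotic conclusion can fail}

The matrices below are the elementary factors of unitary Hessenberg matrices, familiar from the theory of orthogonal polynomials on the circle \cite{Simon}.

\begin{nota}
Let $\mathbb D\subset\IC$ be the closed unit disc and $Y=\prod_{k\ge1}\mathbb D$.
For $\zeta\in Y$, put $s_k=\sqrt{1-|\zeta_k|^2}$.
Let $\mathcal K$ denote the compact operators on a Hilbert space with orthonormal basis $(e_j)_{j\ge0}$.
For $k\ge1$, define a unitary $c_k\in\mathcal C(Y,\mathcal K+\IC\eins)$ by
\[
c_k(\zeta)e_{k-1}=\zeta_ke_{k-1}+s_ke_k,\qquad
c_k(\zeta)e_k=-s_ke_{k-1}+\bar\zeta_ke_k,
\]
and $c_k(\zeta)e_j=e_j$ for all other $j$.
Let $A_m=\cstar(c_1,\dots,c_m)$ and $A=\overline{\bigcup_mA_m}$.
This algebra is separable and unital.
It is of type I, being a subalgebra of a type I algebra.

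Put $r_n=c_2^*c_3^*\cdots c_n^*$.
Since $c_j$ and $c_k$ commute for $|j-k|\ge2$, the formula $\theta(a)=\lim_nr_nar_n^*$ defines an approximately inner unital endomorphism of $A$, which agrees with $\ad(r_{m+1})$ on $A_m$.
\end{nota}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Suppose that $c_1$ is homotopic to $\theta(v)$ for some $v\in\CU(A)$.
After a small perturbation, we may assume $v\in\CU(A_{n-1})$ for some $n\ge2$.
Then $\theta(v)=r_nvr_n^*$, so $v$ is homotopic to $v'=r_n^*c_1r_n$ in $\CU(A)$.

View $Y_n=\mathbb D^n$ as a subset of $Y$ by setting $\zeta_k=1$ for $k>n$.
Let $p$ be the projection onto $\operatorname{span}\{e_0,\dots,e_{n-1}\}=\IC^n$, and let $\mathbb B$ be the closed unit ball of this space.
For $w\in\CU(A)$, define
\[
f_w:Y_n\to\mathbb B,\qquad f_w(\zeta)=p\,w(\zeta)e_0.
\]
If $\zeta\in\partial Y_n$, then $s_k=0$ for some $k\le n$.
In this case, $\operatorname{span}\{e_0,\dots,e_{k-1}\}$ reduces every $c_j(\zeta)$, and hence every element of $A$ at $\zeta$.
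It follows that $f_w(\zeta)\in\partial\mathbb B$.
Thus $f_w$ induces a map of $2n$-spheres
\[
\bar f_w:Y_n/\partial Y_n\to\mathbb B/\partial\mathbb B,
\]
whose homotopy class depends only on the homotopy class of $w$ in $\CU(A)$.

As $v\in A_{n-1}$ commutes with $p$, the map $\bar f_v$ is constant.
On the other hand, $r_ne_0=e_0$ gives $v'e_0=c_n\cdots c_2c_1e_0$, so that
\[
f_{v'}(\zeta)=(\zeta_1,\ s_1\zeta_2,\ s_1s_2\zeta_3,\ \dots,\ s_1\cdots s_{n-1}\zeta_n).
\]
Solving successively for $\zeta_1,\dots,\zeta_n$ shows that this maps the interior of $Y_n$ bijectively onto the interior of $\mathbb B$.
Hence $\bar f_{v'}$ is a homeomorphism of spheres, which is not null-homotopic.
This contradiction shows that $\theta$ is not surjective on $\CU(A)/\CU_0(A)$.

Homotopic unital endomorphisms induce the same map on this group.
Moreover, if $\ad(v_t)\circ\theta$ converges to an automorphism, then $\ad(v_0)\circ\theta$ is homotopic to that automorphism.
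This gives the last assertion.
\end{proof}

The pair $(\phi,\psi)=(\theta,\id_A)$ thus satisfies the hypothesis of Theorem \ref{thm:A}(i), for every $G$, but not the conclusion of Theorem \ref{thm:B}.

\subsection{General inductive systems}

For extendible maps, two inductive systems with unitarily equivalent connecting maps have isomorphic limits, by \cite[Theorem 3.6]{Sz21}.
A classical phantom bundle shows that this fails in general.

\begin{example}\label{ex:phantom}
Let $W$ be the mapping telescope of a sequence of degree two maps $S^3\to S^3$.
It is a locally compact four-dimensional CW complex, and an increasing union of open subsets $W_n$ homotopy equivalent to $S^3$.
The group $H^4(W;\IZ)=\operatorname{Ext}(\IZ[\tfrac12],\IZ)$ is nonzero, and multiplication by $2$ on it is bijective.
Since $\dim W=4$, there is a rank two bundle $V$ on $W$ with structure group $SU(2)$ and second Chern class $c_2(V)\ne0$.
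Then $c_2(\End V)=4c_2(V)\ne0$, so $\End V$ is non-trivial.
Consequently, the algebra $\Gamma_0(W,\End V)$ of sections vanishing at infinity is not isomorphic to $\mathcal C_0(W,M_2)$.

As $SU(2)$-bundles on $S^3$ are trivial, there is a unitary trivialization $\tau_n$ of $V$ over $W_{n+1}$.
Use it to identify $\Gamma_0(W_n,\End V)$ with $B_n=\mathcal C_0(W_n,M_2)$.
Let $\phi_n:B_n\to B_{n+1}$ be extension by zero.
The inclusion of $\Gamma_0(W_n,\End V)$ into $\Gamma_0(W_{n+1},\End V)$ then becomes $\ad(u_n)\circ\phi_n$, where $u_n=\tau_{n+1}\tau_n^{-1}:W_{n+1}\to U(2)$ is a unitary multiplier of $B_{n+1}$.
The systems $(B_n,\phi_n)$ and $(B_n,\ad(u_n)\circ\phi_n)$ therefore have unitarily equivalent connecting maps, while their limits $\mathcal C_0(W,M_2)$ and $\Gamma_0(W,\End V)$ are not isomorphic.
\end{example}

\begin{thebibliography}{99}

\bibitem{Elliott}
G.~A. Elliott: Towards a theory of classification.
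Adv. Math. 223 (2010), pp. 30--48.

\bibitem{Gardella}
E.~Gardella: Equivariant $\CZ$-stability for amenable actions (2026).
arXiv:2611.00995.

\bibitem{GN}
S.~Gir\'on Pacheco, R.~Neagu: An Elliott intertwining approach to classifying actions of \cstar-tensor categories (2023).
arXiv:2310.18125.

\bibitem{Jiang}
X.~Jiang: Nonstable $K$-theory for $\CZ$-stable \cstar-algebras (1997).
arXiv:math/9707228.

\bibitem{JiangSu}
X.~Jiang, H.~Su: On a simple unital projectionless \cstar-algebra.
Amer. J. Math. 121 (1999), pp. 359--413.

\bibitem{Kamikawa}
H.~Kamikawa: The homotopy groups of the equivariant automorphism group of Kirchberg algebras with compact group actions and equivariant Dadarlat--Pennig theory (2026).
arXiv:2606.09212.

\bibitem{Rordam}
M.~R{\o}rdam: Classification of Nuclear \cstar-Algebras.
Encyclopaedia of Mathematical Sciences, Springer (2001).

\bibitem{Simon}
B.~Simon: Orthogonal Polynomials on the Unit Circle.
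Amer. Math. Soc. Colloq. Publ. 54 (2005).

\bibitem{Sz18}
G.~Szab\'o: Strongly self-absorbing \cstar-dynamical systems, II.
J. Noncommut. Geom. 12 (2018), pp. 369--406.

\bibitem{Sz17}
G.~Szab\'o: Strongly self-absorbing \cstar-dynamical systems, III.
Adv. Math. 316 (2017), pp. 356--380.

\bibitem{Sz21}
G.~Szab\'o: On a categorical framework for classifying \cstar-dynamics up to cocycle conjugacy.
J. Funct. Anal. 280 (2021), 108927.

\bibitem{TomsWinter}
A.~S. Toms, W.~Winter: Strongly self-absorbing \cstar-algebras.
Trans. Amer. Math. Soc. 359 (2007), pp. 3999--4029.

\bibitem{Winter}
W.~Winter: Strongly self-absorbing \cstar-algebras are $\CZ$-stable.
J. Noncommut. Geom. 5 (2011), pp. 253--264.

\end{thebibliography}

\end{document}
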